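\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oW}{\overline{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\title{Random initial conditions in fluid limits:\\ minimal assumptions and exact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A birth and death process with large carrying capacity $K$, started from few
individuals, is known to follow its fluid limit with a random initial condition,
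after a delay of order $\log K$. We show that continuity of the rates is enough for
this, if the delay is suitably chosen, and we characterize when the usual delay is
correct. For regular rates we find the exact order of the error. It is $K^{-1/2}$ for
paths under the best coupling, with a bound uniform in the initial size, and
$K^{-1}\log K$ for distribution functions. Under the standard coupling with a
branching process it is $(K^{-1}\log K)^{1/2}$, and a central limit theorem holds.
We prove the last result in discrete time as well, which answers two questions of
Bauman, Chigansky and Klebaner.

\medskip\noindent
\emph{Keywords:} birth and death process, carrying capacity, fluid approximation,
rate of convergence, central limit theorem.
\end{abstract}

\section{Introduction}

A population competing for limited resources is often described by a birth and death
(BD) process $Z$ in which, at population size $z$, each individual gives birth at rate
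$b(z/K)$ and dies at rate $d(z/K)$. The large parameter $K$ measures the carrying
capacity. We write $\lambda=b(0)$ and $\mu=d(0)$, suppose that $r:=\lambda-\mu>0$, and
define $g$ by $b-d=r(1-g)$. The stochastic logistic process has $b(x)=\lambda$ and
$d(x)=\mu+rx$. In the models of Ricker, of Beverton and Holt and of Hassell, $d$ is
constant and $b$ is smooth and decreasing.

If $Z_0$ is of order $K$, then on bounded time intervals the density $\oZ=Z/K$ stays
within order $K^{-1/2}$ of a solution of
\begin{equation}\label{ode}
  \dot x_t=f(x_t),\qquad f(x):=rx(1-g(x));
\end{equation}
see Kurtz \cite{Kurtz} and \cite[Chapter 11]{EK}. If $Z_0=o(K)$, the limiting solution
is zero, and one has to wait longer to see the population grow. Barbour, Chigansky and
Klebaner \cite{BCK16} proved that, if $Z_0=\fl{K^\alpha}$ with $0\le\alpha<1$, and
\[
  t_1:=r^{-1}\log(K/Z_0),
\]
then $\oZ(t_1+\cdot)$ converges weakly to a solution of \eqref{ode}. Its initial value
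is an explicit function of the martingale limit of the linear BD process $Y$ with
\emph{per capita} rates $\lambda$ and $\mu$. They assume that $xg(x)$ is Lipschitz and
that $b$ and $d$ satisfy a Dini condition at $0$, and they give no rate of convergence.

In this paper we remove both assumptions, and we determine the error of the
approximation. The error depends on how it is measured. Under the best coupling, the
paths are approximated to order $K^{-1/2}$, as in the classical case, whatever the
initial size. Distribution functions are approximated to order $K^{-1}\log K$, and we
find the leading term. Under the coupling of $Z$ and $Y$ used in \cite{BCK16}, the
error has the larger order $(K^{-1}\log K)^{1/2}$, and is asymptotically a Gaussian time
shift. All three orders can be seen in a pure birth process (Section~\ref{preview}).

The idea of following a branching phase by a deterministic one is due to Kendall
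\cite{Kendall} and Whittle \cite{Whittle}. Barbour, Hamza, Kaspi and Klebaner
\cite{BHKK} justified it for multidimensional processes, with an error $K^{-\gamma}$
for some $\gamma>0$. Bansaye, Erny and M\'el\'eard \cite{BEM} showed, for two-type
invasion models, that the two approximations overlap on a wide range of sizes, and
deduced limit laws for hitting times. The best rate previously available seems to be
that of Bauman, Chigansky and Klebaner \cite{BCK24}, who obtained
$O_\P(K^{-1/2}\log K)$ for the discrete time model of Chigansky, Jagers and Klebaner
\cite{CJK}. They asked whether the factor $\log K$ can be avoided, and whether there is
a central limit theorem. In Section~\ref{discrete} we show that in their setting the
factor can be reduced to $\sqrt{\log K}$, in general no further, and that there is such a
theorem. Corrections of order $K^{-1}\log K$ have also been found by Hathcock and
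Strogatz \cite{HS}, for the cumulants of absorption times of chains drifting towards
extinction.

We take the function $G$ below from \cite{BCK16}, and from \cite{BCK24} the idea of
comparing $Z$ with a nonlinear transform of $Y$ from time zero. Our main estimate,
however, does not couple $Z$ with $Y$. It compares their generators, in the manner of
Lindeberg's replacement argument and of the perturbed test function method.

\section{The main results}

Throughout Sections 2--5 we assume that, for some $0<x_\infty<\infty$,
\begin{equation}\label{assn}
\begin{aligned}
 \text{(i)}\quad & b,d\ge0 \text{ are locally bounded on } [0,x_\infty)
      \text{ and continuous at } 0;\\
 \text{(ii)}\quad & g \text{ is continuous and } g<1 \text{ on } [0,x_\infty),
      \text{ and } \textstyle\int^{x_\infty}dx/f(x)=\infty .
\end{aligned}
\end{equation}
We put $Z_t=Z_0$ for $t<0$, and $Z_t=\infty$ after an explosion, if there is one.
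Fix $a\in(0,x_\infty)$, and let
\[
  h(x):=\frac{g(x)}{x(1-g(x))},\qquad G_a(x):=\log x+\int_a^x h(u)\,du .
\]
We define $G_0$ in the same way whenever the integral converges at $0$, possibly
improperly. Since $G_a'=r/f$, the function $G_a$ is an increasing bijection from
$(0,x_\infty)$ to $\R$, and the solutions of \eqref{ode} in $(0,x_\infty)$ are the
functions $G_a^{-1}(y+rt)$, $y\in\R$. We set $G_a^{-1}(-\infty)=0$.

Let $W_z:=\lim_{t\to\infty}e^{-rt}Y_t$ when $Y_0=z$. This is distributed as a sum of
$\mathrm{Bin}(z,r/\lambda)$ independent exponential variables with mean $\lambda/r$.
Write $\oW_z:=W_z/z$ and $\oW_\infty:=1$. Finally, define $\eta_0:=0$ and
\begin{equation}\label{eta}
  b(i/K)\,\eta_i-d(i/K)\,\eta_{i-1}=r\,g(i/K)/i,\qquad
  H_K(n):=\sum_{i<n}\eta_i ,
\end{equation}
for $1\le i<x_\infty K$, and let
\[
  t_K:=t_1+r^{-1}\{H_K(\fl{aK})-H_K(Z_0)\}.
\]
The time $t_K$ takes a simpler form under any one of the following conditions:
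\begin{itemize}
\item[(L)] $xg(x)$ is locally Lipschitz on $[0,x_\infty)$;
\item[(D)] $x^{-1}\sup_{y\le x}|g(y)|$ is integrable at $0$;
\item[(M)] $g$ is monotone near $0$.
\end{itemize}

\begin{thm}\label{T1}
Let $Z_0=z_K$, where $z_K=o(K)$ and $z_K\to z\in\mathbb N\cup\{\infty\}$.
\begin{itemize}
\item[\rm(a)] For every $T$, the process $\oZ(t_K+\cdot)$ converges weakly, in the
uniform topology on $(-\infty,T]$, to $G_a^{-1}(\log\oW_z+r\,\cdot)$.
\item[\rm(b)] If one of {\rm(L), (D), (M)} holds, then
$t_K=t_1+r^{-1}\int_{z_K/K}^a h(u)\,du+o(1)$.
\item[\rm(c)] If one of {\rm(L), (D), (M)} holds and $z_K=\fl{K^\alpha}$,
$0\le\alpha<1$, then $\oZ_{t_1}$ has a limit law charging $(0,x_\infty)$ if and only
if $\int_\eps^a h(u)\,du$ has a finite limit as $\eps\downarrow0$. In that case
$\oZ(t_1+\cdot)$ converges weakly to $G_0^{-1}(\log\oW_z+r\,\cdot)$.
\end{itemize}
\end{thm}

For the next theorem, let $x^{(z)}_t$, $t\in\R$, solve \eqref{ode} with
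$x^{(z)}_0=z/K$, and put $x^{(z)}_{-\infty}=0$.

\begin{thm}\label{T2}
Suppose that $b$ and $d$ are Lipschitz on $[0,x_\infty+\delta]$ for some $\delta>0$,
and let $T>0$.
\begin{itemize}
\item[\rm(a)] There is a constant $C$ such that, for all $K$ and all initial sizes
$1\le z<x_\infty K$, the process $Z$ and the variable $\oW_z$ can be coupled so that
\[
  \E\Bigl[1\wedge\sup_{0\le t\le t_1^++T}|\oZ_t-X_t|\Bigr]\le CK^{-1/2},
  \qquad\text{where } X_t:=x^{(z)}_{t+r^{-1}\log\oW_z}.
\]
\item[\rm(b)] If $Z_0=z_K$ is as in Theorem~\ref{T1}, there is a $c>0$ such that, for
all large $K$,
\[
  \P\Bigl[\inf_x\sup_{t_1\le t\le t_1+T}|\oZ_t-x_t|\ge cK^{-1/2}\Bigr]\ge c,
\]
where the infimum is over all solutions of \eqref{ode} in $[0,x_\infty]$.
\end{itemize}
\end{thm}

\begin{thm}\label{T3}
Suppose that $b,d\in C^2[0,x_\infty)$ and that $Z_0=z$ is fixed. Let
$F(y):=\P[\log\oW_z\ge y]$ and
\[
  c_1:=\frac{\lambda d'(0)-\mu b'(0)}{r^2},\qquad c_2:=\frac{(\lambda+\mu)g'(0)}{r}.
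\]
Then, with $y=G_0(x)-rt$ and locally uniformly in $(x,t)\in(0,x_\infty)\times\R$,
\[
  \P[\oZ_{t_1+t}\ge x]=F(y)+\frac{\log K}{K}\bigl\{(c_1+c_2)F''(y)+c_1F'(y)\bigr\}
   +O\Bigl(\frac1K\Bigr).
\]
\end{thm}

By the \emph{standard coupling} we mean the Markov chain $(Y,Z)$, with $Y_0=Z_0$, in
which both components jump up at rate $(Y\wedge Z)(\lambda\wedge b(\oZ))$, both jump
down at rate $(Y\wedge Z)(\mu\wedge d(\oZ))$, and all other jumps are made by one
component alone. This is the thinning construction of \cite[Section 4.3]{BCK16},
continued for all time.

\begin{thm}\label{T4}
Under the assumptions of Theorem~\ref{T3}, let $(Y,Z)$ be the standard coupling, let
$\oW_z=z^{-1}\lim e^{-rt}Y_t$, and let $x_t:=G_0^{-1}(\log\oW_z+rt)$. Then
\[
  \sqrt{\frac K{\log K}}\,\bigl(\oZ_{t_1+t}-x_t\bigr)\ \xrightarrow[K\to\infty]{d}\
  \sigma\cN\,\frac{f(x_t)}r,\qquad
  \sigma^2:=\frac{|b'(0)|+|d'(0)|+(\lambda+\mu)|g'(0)|}{2r},
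\]
jointly with $\oW_z$ and in the uniform topology on bounded intervals. Here $\cN$ is
standard normal and independent of $\oW_z$.
\end{thm}

\begin{rem}\

{\bf(1)} The theorem of \cite{BCK16} assumes both (L) and (D). By Theorem~\ref{T1},
(D) alone is enough for its conclusion, and under (L) alone part (c) gives the exact
criterion. If $g(x)=\sin(\log x)/|\log x|$ near $0$, then (D) fails but the conclusion
holds. If $g(x)=1/\log(e/x)$ and $z$ is fixed, then $\oZ_{t_1}\to0$, and the correct
time is $r^{-1}(\log K+\log\log K)+O(1)$.

{\bf(2)} In Theorem~\ref{T2}, $X_{t_1+t}=G_0^{-1}(\log\oW_z+rt+O(z/K))$ for $z\le aK$.
For fixed $z$, the Wasserstein distance between the two path laws in \cite{BCK16},
based on the truncated uniform metric, is therefore of exact order $K^{-1/2}$. For
$z=\fl{K^\alpha}$ with $\alpha>0$, the deterministic limit of \cite{BCK16} has error
$O(K^{-\alpha/2}+K^{\alpha-1})$, and using $X$ instead reduces this to $O(K^{-1/2})$.
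The restriction to one dimension matters, since in \cite{BHKK} no universal exponent is
possible.

{\bf(3)} The correction in Theorem~\ref{T3} vanishes identically only if $c_1=c_2=0$,
because $F$ is bounded and not constant. For the logistic process, $c_1=\lambda/r$,
$c_2=(\lambda+\mu)/r$ and $\sigma^2=\lambda/r$. Theorems \ref{T2} and \ref{T4} show that
the standard coupling is not optimal when $\sigma>0$.
\end{rem}

\section{A preview: pure birth process}\label{preview}

This section explains where the three orders come from, and is not used in the proofs.
Let $d=0$, $\lambda=1$ and $Z_0=1$, and let $g$ be smooth with $g'(0)>0$. As in
\cite[Section 3]{BCK16}, the times at which $Y$ and $Z$ reach $n=\fl{aK}$ can be
written, with i.i.d.\ standard exponential variables $e_i$, as
\[
  \tau^Y_n=\sum_{i<n}\frac{e_i}{i},\qquad
  \tau_n=\sum_{i<n}\frac{e_i}{i(1-g(i/K))}=\tau_n^Y+\sum_{i<n}\eta_ie_i,
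\]
where now $\eta_i=h(i/K)/K$. The last sum has mean $H_K(n)$ and variance of order
$1/K$. This accounts for the definition of $t_K$ and for Theorem~\ref{T2}. On the other
hand,
\[
  \var\tau_n-\var\tau_n^Y=\sum_{i<n}\bigl(2\eta_i/i+\eta_i^2\bigr)
   =2g'(0)\frac{\log K}K+O\Bigl(\frac1K\Bigr),
\]
in agreement with Theorem~\ref{T3}. In the standard coupling, a birth at size $i$ is
missed by one of the processes with probability of order $i/K$, and this changes
$\log(Z/Y)$ by about $1/i$. Such events begin to occur at sizes near $\sqrt K$. They
contribute a variance of order $\sum_{\sqrt K<i<n}1/(iK)$, which gives the normalization
in Theorem~\ref{T4}.

\section{Proofs of Theorems \ref{T1}--\ref{T3}}

By a linear change of time we take $r=1$ in this section and the next, so that
$\lambda=\mu+1$. Fix $\bar x<x_\infty$, as close to $x_\infty$ as required, and choose
$q\in(0,1)$ with $d\le qb$ on $[0,\bar x]$. Unless otherwise stated, all states are at
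most $\bar xK$. Constants $C$ do not depend on $K$, on the states or on the test
functions. Let $\tau_n$ be the hitting time of $n$ by $Z$, and put
\[
  \eps_i:=\sup_{x\le i/K}\bigl(|b(x)-\lambda|+|d(x)-\mu|\bigr).
\]
The $\eps_i$ are bounded and nondecreasing, and $\eps_i\to0$ as $K\to\infty$ for each
fixed $i$.

The plan is to compare, for $Z_0=z<n$, the law of
\[
  A_n:=\log n+H_K(n)-H_K(z)-\tau_n\in[-\infty,\infty)
\]
with that of $\log W_z$, and then to recover the whole path from this one hitting time.
Test functions $\phi$ are bounded and satisfy $\phi(-\infty)=0$, with no continuity
required at $-\infty$. We write $\|\cdot\|$ for the supremum norm on $\R$, and
$\|\phi\|_k:=\max_{j\le k}\|\phi^{(j)}\|$. The main estimates are
\begin{align}
  |\E_z\phi(A_n)-\E\phi(\log W_z)|&\le
     C\|\phi\|_2\Bigl(n^{-1}+\sum_{i<n}\eps_i\,i^{-2}\Bigr),\label{key1}\\
  |\E_z\phi(A_n)-\E\phi(\log W_z)|&\le
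     C\|\phi\|_1\Bigl(n^{-1/2}+\sum_{i<n}\eps_i\,i^{-3/2}\Bigr).\label{key2}
\end{align}
They are proved in Section~\ref{keyproof}, after some preliminary facts.

The process $q^{Z_t}$ is a supermartingale until $\zeta:=\tau_0\wedge\tau_n$, and so
\begin{equation}\label{ruin}
  \P_i[\tau_j<\tau_n]\le q^{i-j},\qquad 0\le j<i<n .
\end{equation}
Thus each birth at state $i$ leads to $n$ without a return to $i$ with probability at
least $1-q$. Such births occur at rate $ib(i/K)$, whence
\begin{equation}\label{green}
  \E_z\int_0^\zeta \mathbf 1_{\{Z_t=i\}}\,dt\le C/i,\qquad 1\le i<n .
\end{equation}
The expected number of jumps from $N$ to $N-1$ during $[0,K]$ is at most $CK^2$, so
\eqref{ruin} also gives
\begin{equation}\label{noreturn}
  \P_N[\tau_n\le K]\le CK^2q^{N-n-1},\qquad n<N .
\end{equation}
We often use the following elementary fact, in which $(m_i)$ is nondecreasing and
$k\le3$:
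\begin{equation}\label{rec}
  |a_1|\le m_1,\quad |a_i|\le q|a_{i-1}|+m_ii^{-k}\ \ (i\ge2)
  \qquad\Longrightarrow\qquad |a_i|\le Cm_ii^{-k}.
\end{equation}
For instance, it shows that $|\eta_i|\le C\eps_i/i$.

Next we compare $H_K$ with the integral of $h$. Put $h_0:=0$ and $h_i:=h(i/K)/K$. By
\eqref{eta}, $b(i/K)(\eta_i-h_i)=d(i/K)(\eta_{i-1}-h_i)$, so that
\begin{equation}\label{etah}
  |\eta_i-h_i|\le\sum_{j=1}^i q^{i-j}|h_j-h_{j-1}| .
\end{equation}
The $h_j$ are bounded, and $h$ is uniformly continuous on compact subsets of
$(0,x_\infty)$. Hence $K(\eta_i-h_i)\to0$ uniformly for $i/K$ in such a set, and
\begin{equation}\label{riem}
  H_K(\fl{xK})-H_K(\fl{x'K})\to\int_{x'}^xh(u)\,du,\qquad 0<x'<x<x_\infty .
\end{equation}
Summing \eqref{etah}, and writing $I_i:=[i/K,(i+1)/K]$, we also have
\begin{equation}\label{omega}
  \Bigl|H_K(n)-H_K(z)-\int_{z/K}^{n/K}h(u)\,du\Bigr|\le C\omega_K,\qquad
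  \omega_K:=|h_1|+\frac1K\sum_{1\le i\le\bar xK-1}\osc(h;I_i).
\end{equation}
From the definition of $h$,
\begin{equation}\label{omega2}
  \omega_K\le C\sum_{1\le i\le\bar xK-1}
     \bigl\{i^{-1}\osc(g;I_i)+i^{-2}\eps_{i+1}\bigr\}.
\end{equation}
So $\omega_K=O(K^{-1}\log K)$ if $b$ and $d$ are Lipschitz. If they are $C^2$, then $h$
is Lipschitz on $[0,\bar x]$, and $\omega_K=O(K^{-1})$.

\subsection{Proof of \eqref{key1} and \eqref{key2}}\label{keyproof}

Let $u_i(y):=\E\phi(y+\log W_i)$, so that $u_0=0$. For \eqref{key1} we assume
$\|\phi\|_2\le1$ and put $m_i:=1$. For \eqref{key2} we assume $\|\phi\|_1\le1$ and put
$m_i:=\sqrt i$. In both cases
\[
  \|u_i\|\le1,\qquad\|u_i'\|\le1,\qquad\|u_i''\|\le m_i .
\]
To see the last bound in the second case, condition on the number $k\le i$ of
exponential summands in $W_i$. If $k\ge1$, then $\log W_i$ is a translate of the
logarithm of a $\mathrm{Gamma}(k)$ variable $\gamma_k$. Its density
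$p_k(y)=e^{ky-e^y}/(k-1)!$ satisfies $\int|p_k'|=\E|\gamma_k-k|\le\sqrt k$.

Put $D_i:=u_{i+1}-u_i$ and $Q_i:=D_i-D_{i-1}$. Conditioning on the first jump of $Y$
gives the backward equation
\begin{equation}\label{back}
  \lambda D_i-\mu D_{i-1}=u_i'/i,\qquad i\ge1 .
\end{equation}
Taking differences,
\begin{equation}\label{back2}
  \lambda Q_i-\mu Q_{i-1}=\frac{D'_{i-1}}i-\frac{u'_{i-1}}{i(i-1)},\qquad i\ge2 .
\end{equation}
Since $\mu/\lambda\le q$, we can apply \eqref{rec} to \eqref{back}, to its derivative,
and to \eqref{back2}. This yields
\begin{equation}\label{DQ}
  \|D_i\|\le C/i,\qquad \|D_i'\|\le Cm_i/i,\qquad\|Q_i\|\le Cm_i/i^2,\qquad i\ge1 .
\end{equation}

Now let $v(i,y):=u_i(y+H_K(i))$, let $L$ be the generator of $Z$, acting on $i$, and
let $R_i(y):=(L-\partial_y)v(i,y)$. Below, $b$, $d$ and $\beta:=\lambda d-\mu b$ are
evaluated at $i/K$, and $u_i,D_i,D_{i-1},Q_i$ at $y+H_K(i)$. By Taylor's formula,
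\begin{align*}
  v(i+1,y)-v(i,y)&=D_i+\eta_i(u_i'+D_i')+O(\eta_i^2m_i),\\
  v(i-1,y)-v(i,y)&=-D_{i-1}-\eta_{i-1}(u_i'-D_{i-1}')+O(\eta_{i-1}^2m_i).
\end{align*}
Because $\beta=b-\lambda(b-d)=d-\mu(b-d)$, equation \eqref{back} gives
\[
  i(bD_i-dD_{i-1})=(b-d)u_i'+i\beta Q_i,
\]
while \eqref{eta} says that $i(b\eta_i-d\eta_{i-1})=1-(b-d)$. The terms in $u_i'$
therefore add up to $\partial_yv$, and
\begin{equation}\label{R}
  R_i=i\beta Q_i+i\bigl(b\eta_iD_i'+d\eta_{i-1}D_{i-1}'\bigr)
      +O\bigl(i(\eta_i^2+\eta_{i-1}^2)m_i\bigr).
\end{equation}
Since $|\beta|\le C\eps_i$ and $|\eta_i|\le C\eps_i/i$, it follows from \eqref{DQ} that
\begin{equation}\label{Rbound}
  \|R_i\|\le C\eps_im_i/i .
\end{equation}

Apply Dynkin's formula to $v(Z_t,y_0-t)$, with $y_0:=-H_K(z)$, up to the time $\zeta$,
which has finite mean by \eqref{green}. As $v(0,\cdot)=0$, we obtain
\begin{equation}\label{dynkin}
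  \E_z\bigl[u_n(A_n-\log n);\,\tau_n<\infty\bigr]-\E\phi(\log W_z)
   =\E_z\int_0^\zeta R_{Z_t}(y_0-t)\,dt .
\end{equation}
By \eqref{green} and \eqref{Rbound}, the right side is at most
$C\sum_{i<n}\eps_im_i/i^2$ in modulus. On the left,
$u_n(y-\log n)=\E\phi(y+\log\oW_n)$, where $\oW_n$ has mean $1$ and variance at most
$C/n$. For all $w\ge0$,
\begin{align*}
  |\phi(y+\log w)-\phi(y)-\phi'(y)(w-1)|&\le C\|\phi\|_2(w-1)^2,\\
  |\phi(y+\log w)-\phi(y)|&\le C\|\phi\|_1|w-1| .
\end{align*}
Hence the first term in \eqref{dynkin} is $\E_z\phi(A_n)+O(m_n/n)$. This proves both
estimates. \qed

\subsection{Proof of Theorem \ref{T1}}

(a) For $n=\fl{xK}$ with $0<x<x_\infty$, the right side of \eqref{key1} tends to zero
by dominated convergence, uniformly in $z<n$ and under translations of $\phi$. Thus
\begin{equation}\label{Aconv}
  A_n-\log z_K\ \xrightarrow{d}\ \log\oW_z
\end{equation}
in $[-\infty,\infty)$, with $-\infty$ treated as an isolated point. Taking $x=a$ shows
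that $\Theta_K:=\log a+t_K-\tau_{\fl{aK}}$ converges in law to $\log\oW_z$. We can also
use \eqref{key1} with the initial state $\fl{x'K}$, where $0<x'<x$. Together with
\eqref{riem}, it shows that the passage time from $\fl{x'K}$ to $\fl{xK}$ converges in
probability to $G_a(x)-G_a(x')$.

Let $X^*_t:=G_a^{-1}(\Theta_K+t-t_K)$. By the continuous mapping theorem, it is enough
to prove that $\sup_{t\le t_K+T}|\oZ_t-X_t^*|\to0$ in probability. Given $\eps>0$,
choose a grid $0=x_0<x_1<\dots<x_m<x_\infty$ of mesh at most $\eps$ that contains $a$,
and such that $\P[\Theta_K+T+1<G_a(x_m)]\ge1-\eps$ for large $K$. Write
$s_j:=\tau_{\fl{x_jK}}$ for $1\le j\le m$.

If $s_1=\infty$, then $\oZ\le\eps$ and $X^*=0$ at all times. If $s_1<\infty$, then by the
strong Markov property, with probability tending to one, all the $s_j$ are finite and
$X^*_{s_j}=x_j+o(1)$. In particular $s_m>t_K+T$, outside an event of probability
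$\eps+o(1)$. Both $X^*$ and the running maximum of $\oZ$ are nondecreasing, so they
differ by at most $\eps+o(1)$ up to time $s_m$. Finally, by \eqref{ruin}, the
probability that $Z$ falls $k$ below its running maximum before $s_m$ is at most
$CKq^k$. Taking $k=\fl{\sqrt K}$ proves (a).

(b) By \eqref{omega}, we need $\omega_K\to0$. The second part of the sum in
\eqref{omega2} tends to zero by dominated convergence. Under (L) so does the first,
because $\osc(g;I_i)\le C/i$. Under (D) or (M), the terms with $i>\eps K$ contribute
$o(1)$, by uniform continuity. The remaining terms contribute at most
$C\int_0^{3\eps}x^{-1}\sup_{y\le x}|g(y)|\,dx$ under (D), and at most $C|g(2\eps)|$ under
(M). Now let $\eps\to0$.

(c) Consider a subsequence along which $t_1-t_K\to s\in[-\infty,\infty]$. If
$s<\infty$, then $\oZ_{t_1}$ converges in law to $G_a^{-1}(\log\oW_z+s)$, by (a). These
laws are distinct for distinct $s$, and they charge $(0,x_\infty)$ unless $s=-\infty$.
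Suppose that $s=\infty$, and let $0<\eps<x<x_\infty$. With probability tending to one,
either $\oZ$ never reaches $\eps$ or $\tau_{\fl{xK}}<t_1$. In the second case
\eqref{noreturn} shows that $\oZ_{t_1}\ge x-\eps$, again with probability tending to
one. So no limit law charges $(0,x_\infty)$.

Hence $\oZ_{t_1}$ has a limit law charging $(0,x_\infty)$ if and only if $t_1-t_K$ has a
finite limit. The ratio of consecutive terms of the sequence $z_K/K$ tends to $1$, and
$|h(x)|\le C/x$. By (b), the condition is therefore equivalent to the convergence of
$\int_\eps^ah$. The last assertion follows from (a), since $G_0=G_a+\int_0^ah$. \qed

\subsection{Proof of Theorem \ref{T2}}

Here $f(x_\infty)=0$, and $f$ is Lipschitz on $[0,x_\infty+\delta]$. Until $\oZ$ leaves
this interval,
\[
  \oZ_t=\oZ_0+\int_0^tf(\oZ_s)\,ds+M_t,\qquad
  \langle M\rangle_t=\frac1K\int_0^t\oZ_s\,(b+d)(\oZ_s)\,ds,
\]
where $M$ is a martingale. Leaving the interval requires a deviation of at least
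$\delta$ from the fluid limit. So the inequalities of Gronwall and Doob give, for all
$1\le i<x_\infty K$ and $S\ge0$,
\begin{equation}\label{forward}
  \E_i\Bigl[1\wedge\sup_{0\le t\le S}|\oZ_t-x^{(i)}_t|\Bigr]\le Ce^{CS}K^{-1/2}.
\end{equation}

(a) Since $b-d$ is Lipschitz and positive at $0$, we can choose $a$ so small that $f$
is increasing on $[0,a]$. Let $n:=\fl{aK}$; we may assume $n\ge2$. If $z\ge n$, then
$t_1^+\le C$ and $\sup_t|X_t-x_t^{(z)}|\le C|\oW_z-1|$, so the claim follows from
\eqref{forward}.

Suppose that $z<n$. Give $[-\infty,\infty)$ the metric $\varrho(y,y'):=1\wedge|y-y'|$,
with $-\infty$ at distance $1$ from every other point. As $\eps_i\le Ci/K$, the right
side of \eqref{key2} is at most $C\|\phi\|_1K^{-1/2}$. A function that is $1$-Lipschitz
for $\varrho$ and vanishes at $-\infty$ is a uniform limit of test functions with
$\|\phi\|_1\le1$. By the Kantorovich--Rubinstein theorem, there is thus a coupling with
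\begin{equation}\label{KR}
  \E\varrho(A_n,\log W_z)\le CK^{-1/2}.
\end{equation}
We extend it so that $Z$ and $W_z$ are conditionally independent given $\tau_n$.

Let $X^*$ be the solution of \eqref{ode} with $X^*_{\tau_n}=n/K$, and $X^*=0$ if
$\tau_n=\infty$. When $X^*$ and $X$ are both positive, \eqref{omega} gives
$G_0(X^*_t)-G_0(X_t)=A_n-\log W_z+O(\omega_K)$. Since $G_0^{-1}$ is bounded and
Lipschitz, \eqref{KR} implies that $\E\sup_t|X_t^*-X_t|\le CK^{-1/2}$. It remains to
compare $\oZ$ with $X^*$.

On $\{\tau_n=\infty\}$ we use \eqref{ruin}, which gives
$\E[\sup_t\oZ_t;\tau_n=\infty]\le K^{-1}\sum_jjq^j\le C/K$.

On $\{\tau_n<\infty\}$, put $e_t:=\oZ_t-X_t^*$, so that $e_{\tau_n}=0$. Suppose that
$e_t>0$ for some $t<\tau_n$, and let $s\le\tau_n$ be the first later time at which
$e_s\le0$. On $[t,s)$ we have $f(\oZ)\ge f(X^*)$, and hence
$0\ge e_s\ge e_t+M_s-M_t$. The case $e_t<0$ is symmetric. Therefore
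\[
  \sup_{0\le t\le\tau_n}|e_t|\le2\sup_{0\le t\le\zeta}|M_t| .
\]
By \eqref{green}, $\E\langle M\rangle_\zeta\le Cn/K^2$, so the right side has mean at
most $CK^{-1/2}$.

For the times after $\tau_n$, we may discard the event $\{\varrho(A_n,\log W_z)=1\}$,
by \eqref{KR}. On the rest of $\{\tau_n<\infty\}$, the definition of $A_n$ shows that
\[
  t_1^++T-\tau_n\le S:=C+\log^+\oW_z .
\]
The process after $\tau_n$ is independent of $(\tau_n,W_z)$. By \eqref{forward}, this
last part contributes at most $CK^{-1/2}\E e^{CS}$. The moments of $\oW_z$ are bounded
uniformly in $z$, and (a) follows.

(b) Let $m:=\fl{xK}$, where $G_0(x)=T/4$. By \eqref{Aconv} and \eqref{omega},
$\tau_m-t_1$ converges in law to $T/4-\log\oW_z$. It thus lies in $(0,T/2)$ with
probability bounded away from zero. Given $\tau_m<\infty$, the increment
$\sqrt K(M_{\tau_m+T/2}-M_{\tau_m})$ is independent of $\tau_m$. By the martingale central
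limit theorem, it converges to a normal law with variance
$\int_0^{T/2}x_s(b+d)(x_s)\,ds>0$, where $x_s$ solves \eqref{ode} with $x_0=x$. But if
$\oZ$ is within $\eps\le\delta$ of some solution throughout $[\tau_m,\tau_m+T/2]$, then
$|M_{\tau_m+T/2}-M_{\tau_m}|\le C\eps$. This proves (b). \qed

\subsection{Proof of Theorem \ref{T3}}

Let $n=\lceil xK\rceil$ and $\cA\phi:=(c_1+c_2)\phi''-c_1\phi'$. Constants may now
depend on $z$, and on the compact set in which $(x,t)$ lies. We first show that
\begin{equation}\label{edge}
  \E_z\phi(A_n)=\E\phi(\log W_z)+\frac{\log K}K\,\E(\cA\phi)(\log W_z)
     +O\bigl(\|\phi\|_4/K\bigr).
\end{equation}

Assume that $\|\phi\|_4\le1$. Then \eqref{DQ} holds with $m_i=1$, for $\phi'$ and
$\phi''$ as well as for $\phi$. By \eqref{back}, $D_i=u_i'/i-\mu Q_i$ and
$D_{i-1}=u_i'/i-\lambda Q_i$. Hence both $D_i'$ and $D_{i-1}'$ equal
$u_i''/i+O(i^{-2})$. The right side of \eqref{back2} is thus $P_i+O(i^{-3})$, where
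$P_i:=(u_i''-u_i')/i^2$. Since $P_i-P_{i-1}=O(i^{-3})$, we get
\[
  \lambda(Q_i-P_i)=\mu(Q_{i-1}-P_{i-1})+O(i^{-3}),
\]
and \eqref{rec} gives $Q_i=P_i+O(i^{-3})$. Next, $\beta(i/K)=c_1i/K+O(i^2/K^2)$. By
\eqref{etah}, both $\eta_i$ and $\eta_{i-1}$ equal $K^{-1}\{g'(0)+O(1/i+i/K)\}$.
Substituting in \eqref{R}, we find that
\begin{equation}\label{R2}
  R_i(y)=K^{-1}\bigl\{\tilde v(i,y)+O(1/i+i/K)\bigr\},
\end{equation}
where $\tilde v$ is the function $v$ built from $\cA\phi$ in place of $\phi$.

Put $w(i,y):=\tilde v(i,y)\log(n/i)$ for $1\le i\le n$, and $w(0,y):=0$. By
\eqref{Rbound}, $(L-\partial_y)\tilde v=O(1/K)$. Also
$\tilde v(i\pm1,y)=\tilde v(i,y)+O(1/i)$. Hence
\[
  (L-\partial_y)w(i,y)=-\tilde v(i,y)+O\bigl(1/i+i/K+K^{-1}\log K\bigr).
\]
As $w$ vanishes at $0$ and at $n$, Dynkin's formula and \eqref{green} give
\[
  \E_z\int_0^\zeta\tilde v(Z_t,y_0-t)\,dt=w(z,y_0)+O(1)
    =\E(\cA\phi)(\log W_z)\,\log K+O(1).
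\]
Combining this with \eqref{dynkin}, \eqref{R2} and \eqref{green} proves \eqref{edge}.

Now let $\phi$ be merely measurable, with $|\phi|\le1$. Put $z':=z+5$ and
$\psi(y):=\E_z\phi(y-\tau^Y_{z'})$, where $\tau^Y$ denotes a hitting time of $Y$. Each
of the five passages from $z$ to $z'$ begins with an exponential holding time that is
independent of everything else. Hence $\|\psi\|_4\le C$. On $\{1,\dots,z'\}$ the rates of
$Y$ and $Z$ differ by $O(1/K)$, so the laws of $\tau_{z'}$ and $\tau^Y_{z'}$ are within
$O(1/K)$ in total variation. As $H_K(z')-H_K(z)=O(1/K)$, the strong Markov property gives
\[
  \E_z\phi(A_n)=\E_{z'}\psi(A_n)+O(1/K).
\]
The strong Markov property of $Y$ also gives
$\E\psi(y+\log W_{z'})=\E\phi(y+\log W_z)=u_z(y)$. Applying \eqref{edge} to $\psi$ and
$z'$, we conclude that, uniformly in $|\phi|\le1$,
\begin{equation}\label{edgeTV}
  \E_z\phi(A_n)=u_z(0)+\frac{\log K}K(\cA u_z)(0)+O(1/K).
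\end{equation}
By \eqref{omega}, the event $\{\tau_n\le t_1+t\}$ has the form
$\{A_n-\log z\ge y+O(1/K)\}$, with $y=G_0(x)-t$ and a deterministic error term. So
\eqref{edgeTV} gives the asserted expansion for $\P[\tau_n\le t_1+t]$.

It remains to show that $\P[\tau_n\le s,\,Z_s<n]=O(1/K)$ for $s\le K$. The density of
$\tau_n$ is bounded, because of the first holding time. So this probability is at most
$C\int_0^K\P_n[Z_u<n]\,du$. Let $N:=\fl{\bar xK}$, with $\bar x$ above the range of $x$.
Starting from $n$, the expected time spent below $n$ before $\tau_0\wedge\tau_N$ is at
most $C\sum_{j<n}q^{n-j}/j\le C/n$, by \eqref{ruin} and \eqref{green}. The expected time
spent below $n$ between $\tau_0\wedge\tau_N$ and $K$ is at most
$K(q^n+CK^2q^{N-n-1})$, by \eqref{ruin} and \eqref{noreturn}. This completes the
proof. \qed

\section{Proof of Theorem \ref{T4}}

We use the martingale central limit theorem in the following form \cite{Helland}. If
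square integrable martingales start at zero, satisfy the conditional Lindeberg
condition, and have terminal predictable quadratic variations converging in probability
to a constant, then their terminal values are asymptotically centred normal with that
variance. The Lindeberg condition holds if the jumps are bounded by constants tending to
zero.

Fix $T>0$, and put
\[
  \ell:=\log K,\qquad y_K:=K^{1/2}\ell^{-1/4},\qquad t_0:=\log y_K,\qquad
  \theta_K:=K^{-1/2}\ell^{2/3}.
\]
The rate at which one of the two components jumps alone is
\begin{equation}\label{solo}
  (Y\wedge Z)\bigl(|b-\lambda|+|d-\mu|\bigr)+(\lambda+\mu)(Y-Z)^++(b+d)(Z-Y)^+,
\end{equation}
with $b$ and $d$ evaluated at $\oZ$. This is at most $CY^2/K$ while $Y=Z\le\bar xK$.
Since $\E Y_t^2\le Ce^{2t}$, the two processes agree on $[0,t_0]$ with probability
$1-O(y_K^2/K)=1-o(1)$. On $\{\oW_z=0\}$, both are then extinct by time $t_0$ with
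probability tending to one, and there is nothing more to prove.

Moreover, $e^{-t_0}Y_{t_0}\to z\oW_z$ almost surely. By the Markov property, it is
enough to fix a small $\delta>0$, to start both processes at time $t_0$ from an
arbitrary common value in $[2\delta y_K,\,y_K/(2\delta)]$, and to show that the limit
law of the fluctuation does not depend on these values. Let
\[
  \Gamma(i):=G_0(i/K)+\log K,\qquad \Delta_t:=\Gamma(Z_t)-\log Y_t .
\]
Then $\Delta_{t_0}=O(y_K/K)$. Let $\nu$ be the first time after $t_0$ at which
$e^{-t}Y_t\notin[\delta,1/\delta]$, or $|\Delta_t|>\theta_K$, or $t=t_1+T$. Before $\nu$,
$G_0(\oZ_t)$ is bounded above, so $\oZ_t$ stays in a fixed compact subset of
$[0,x_\infty)$. Both $Y_t$ and $Z_t$ are then of exact order $e^t$, and
$1/Z_t\le C\theta_K$.

We have $\Gamma'(i)=1/\{i(1-g(i/K))\}$ and $\Gamma''(i)=O(i^{-2})$. So the drift of
$\Gamma(Z)$ is $1+O(1/Z)$, and that of $\log Y$ is $1+O(1/Y)$. Hence, up to time $\nu$,
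\[
  \Delta_t=M_t+O(y_K/K+1/y_K)=M_t+o\bigl(\sqrt{\ell/K}\bigr),
\]
where $M$ is a martingale with $M_{t_0}=0$, whose jumps are
$O(1/y_K)=o(\sqrt{\ell/K})$.

To compute $\langle M\rangle$, note that before $\nu$
\[
  Y/Z=\exp\Bigl(\int_0^{\oZ}h(u)\,du-\Delta\Bigr)=1+g'(0)\oZ+O\bigl(\oZ^2+\theta_K\bigr).
\]
The rate \eqref{solo} is therefore $Z\{2\sigma^2\oZ+O(\oZ^2+\theta_K)\}$, and each such
jump changes $\Delta$ by $\pm Z^{-1}\{1+O(\oZ+\theta_K)\}$. Joint jumps occur at rate
$O(Z)$, and change $\Delta$ by $O((\oZ+\theta_K)/Z)$. Thus
\[
  \frac{d\langle M\rangle_t}{dt}=\frac{2\sigma^2}K+O\bigl(e^tK^{-2}+\theta_Ke^{-t}\bigr).
\]
The error term has integral $O(1/K+\theta_K/y_K)=o(\ell/K)$ over $[t_0,t_1+T]$.

By Doob's inequality, $\sup_{t\le\nu}|M_t|=O_\P(\sqrt{\ell/K})=o_\P(\theta_K)$. Doob's
inequality for $e^{-t}Y_t$ shows that this martingale stays in $[\delta,1/\delta]$ with
probability tending to one. So $\P[\nu=t_1+T]\to1$. Since $t_1-t_0\sim\ell/2$, we get
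$(K/\ell)\langle M\rangle_{t_1\wedge\nu}\to\sigma^2$ in probability, and hence
\[
  \sqrt{K/\ell}\;\Delta_{t_1}\ \xrightarrow{d}\ \sigma\cN .
\]
The increment of $\langle M\rangle$ over $[t_1-T,t_1+T]$ is $o(\ell/K)$, so
$\Delta_{t_1+t}-\Delta_{t_1}=o_\P(\sqrt{\ell/K})$ uniformly in $|t|\le T$.

Finally, $\E\sup_{t\ge s}(e^{-t}Y_t-z\oW_z)^2\le Ce^{-s}$. Thus, uniformly in
$|t|\le T$,
\[
  G_0(\oZ_{t_1+t})=\log(Y_{t_1+t}/K)+\Delta_{t_1+t}
    =G_0(x_t)+\Delta_{t_1}+o_\P\bigl(\sqrt{\ell/K}\bigr).
\]
The theorem follows by applying $G_0^{-1}$, whose derivative at $G_0(x)$ is $f(x)$. \qed

\section{Discrete time}\label{discrete}

We now turn to the model of \cite{BCK24}; notation in this section is local to it. Let
$\xi(x)$ be the number of offspring of an individual at density $x$, realized for all
$x\ge0$ as the quantile transform of a single uniform variable. With independent copies
$\xi_{nj}(\cdot)$, put $Z_0=Y_0=1$ and
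\[
  Z_n=\sum_{j\le Z_{n-1}}\xi_{nj}(\oZ_{n-1}),\qquad Y_n=\sum_{j\le Y_{n-1}}\xi_{nj}(0).
\]
The assumptions of \cite{BCK24} are as follows.
\begin{itemize}
\item[(a1)] $\xi(x)$ is nonincreasing in $x$.
\item[(a2)] $\E\xi(x)^2$ is finite and Lipschitz in $x$.
\item[(a3)] $\Phi(x):=x\,\E\xi(x)$ has two bounded continuous derivatives, and
$\sup|\Phi'|=\Phi'(0)=\rho:=\E\xi(0)>1$.
\end{itemize}
It is shown in \cite[Section 3.1]{BCK24} that
$\Psi(x):=\lim_n\Phi^{\circ n}(x\rho^{-n})$ exists, is $C^2$ and $1$-Lipschitz, and
satisfies
\begin{equation}\label{Psi}
  \Psi(0)=0,\qquad\Psi(\rho x)=\Phi(\Psi(x)),\qquad
  \Psi'(x)=\prod_{j\ge1}\rho^{-1}\Phi'(\Psi(x\rho^{-j})).
\end{equation}
It follows that $\Psi'(0)=1$, $|\Psi'(x)-1|\le Cx$ and
$\Psi''(0)=\Phi''(0)/(\rho^2-\rho)\le0$. Let
\[
  n_1:=\fl{\log_\rho K},\quad W:=\lim\rho^{-n}Y_n,\quad w_K:=W\rho^{n_1}/K,\quad
  V(x):=\xi(0)-\xi(x),\quad \sigma_0^2:=\var\xi(0).
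\]
The main theorem of \cite{BCK24} states that
$\oZ_{n_1}-\Psi(w_K)=O_\P(K^{-1/2}\log K)$.

\begin{thm}\label{T5}
Under {\rm(a1)--(a3)}, $\E|\oZ_{n_1}-\Psi(w_K)|\le C\sqrt{\log K/K}$. Suppose also that
$\E V(x)^2/x\to\kappa$ and $\E V(x)^3=O(x)$ as $x\to0$. Then, along any sequence
$K\to\infty$ with $\rho^{n_1}/K\to c$,
\[
  \sqrt{\frac K{\log K}}\bigl(\oZ_{n_1}-\Psi(w_K)\bigr)\ \xrightarrow{d}\
   s\,cW\,\Psi'(cW)\,\cN,\qquad
   s^2:=\frac{\kappa+\frac12\sigma_0^2|\Psi''(0)|}{2\rho^2\log\rho},
\]
where $\cN$ is standard normal and independent of $W$.
\end{thm}

For binary splitting with probability $p/(1+x)$, $0<p\le1$, all the assumptions hold,
with $\kappa=p$ and $\Psi'>0$. The limit is then nondegenerate, so the factor
$\sqrt{\log K}$ cannot be removed.

\begin{proof}
We begin with a recursion like that of \cite{BCK24}, and gain by using the orthogonality
of its noise terms. Let $(\cF_n)$ be the filtration generated by the $\xi_{nj}$, and put
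\[
  \ell:=\log K,\qquad \oY_n:=Y_n/K,\qquad U_n:=Y_n-Z_n\ge0,\qquad
  \delta_n:=\oZ_n-\Psi(\oY_n).
\]
Since $\Psi$ is Lipschitz and $\E|\oY_{n_1}-w_K|\le CK^{-1/2}$, it suffices to study
$\delta_{n_1}$.

We have $\E Y_n^2\le C\rho^{2n}$ and $\E V(x)\le Cx$. Hence
$\E U_n\le\rho\,\E U_{n-1}+C\rho^{2n}/K$, and so $\E U_n\le C\rho^{2n}/K$. With
$S_n:=Y_n-\rho Y_{n-1}$, it follows from \eqref{Psi} that
\begin{equation}\label{drec}
  \delta_n=B_n\delta_{n-1}+e_n-R_n,
\end{equation}
where
\[
  e_n:=-K^{-1}\bigl(U_n-\E[U_n\mid\cF_{n-1}]\bigr),\qquad
  R_n:=\Psi(\oY_n)-\Psi(\rho\oY_{n-1})-S_n/K,
\]
and $B_n$ is the average of $\Phi'$ between $\oZ_{n-1}$ and $\Psi(\oY_{n-1})$. The
variable $B_n$ is $\cF_{n-1}$-measurable, with $|B_n|\le\rho$ and
$|B_n-\rho|\le C\oY_{n-1}$.

Since $|R_n|\le CK^{-2}(Y_{n-1}+|S_n|)|S_n|$, we have $\E|R_n|\le C\rho^{3n/2}K^{-2}$.
Also $\delta_0=O(K^{-2})$. So $\delta_0$ and the $R_k$ contribute at most
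$C\rho^nK^{-3/2}$ to $\E|\delta_n|$, for $n\le n_1$.

Given $\cF_{n-1}$, the variable $U_n$ is a sum of independent terms: $Z_{n-1}$ copies of
$V(\oZ_{n-1})$ and $U_{n-1}$ copies of $\xi(0)$. Thus
\begin{equation}\label{condvar}
  K^2\,\E[e_n^2\mid\cF_{n-1}]=Z_{n-1}\var V(x)\big|_{x=\oZ_{n-1}}+\sigma_0^2U_{n-1}.
\end{equation}
As $\E V(x)^2\le\E\xi(0)^2-\E\xi(x)^2\le Cx$, this gives $\E e_n^2\le C\rho^{2n}K^{-3}$.
For a set $J$ of generations, the contribution of the $e_k$, $k\in J$, to $\delta_n$
solves $\delta^J_n=B_n\delta^J_{n-1}+e_n\mathbf 1_{\{n\in J\}}$, $\delta_0^J=0$. The two
terms on the right are orthogonal, and so
\begin{equation}\label{window}
  \E(\delta_n^J)^2\le C|J|\,\rho^{2n}K^{-3}.
\end{equation}
Taking $J=\{1,\dots,n_1\}$ yields
\begin{equation}\label{dL1}
  \E|\delta_n|\le C\rho^nK^{-3/2}\sqrt\ell,\qquad n\le n_1,
\end{equation}
and proves the first assertion.

For the second, let $n_2:=\fl{n_1-\sqrt\ell}$ and
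$J:=\{n:\,n_1/2+\sqrt\ell<n\le n_2\}$. Because
$\E|e_n|\le2\E U_n/K\le C\rho^{2n}K^{-2}$, the generations $n\le n_1/2$ contribute
$O_\P(K^{-1/2})$ to $\delta_{n_1}$. There are $O(\sqrt\ell)$ other generations outside
$J$, and by \eqref{window} they contribute $o_\P(\sqrt{\ell/K})$.

Uniformly in $n\in J$,
\[
  \Bigl|\prod_{k=n+1}^{n_2}\frac{B_k}\rho-1\Bigr|\le C\sum_{k\le n_2}\oY_{k-1}
     =O_\P\bigl(\rho^{-\sqrt\ell}\bigr),
\]
while $\sum_{n\in J}\rho^{n_1-n}|e_n|=O_\P(\ell K^{-1/2})$. These products may therefore
be replaced by $1$. For each fixed $j$, \eqref{dL1} shows that
$B_{n_1-j+1}-\Phi'(\Psi(w_K\rho^{-j}))\to0$ in probability. Together with \eqref{Psi} and
the bound on $|B_k-\rho|$, this gives
$\prod_{k=n_2+1}^{n_1}(B_k/\rho)=\Psi'(w_K)+o_\P(1)$. The sum $T_K$ below is bounded in
$L^2$, and so we arrive at
\[
  \sqrt{K/\ell}\;\delta_{n_1}=\Psi'(w_K)\frac{\rho^{n_1}}K\,T_K+o_\P(1),\qquad
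  T_K:=\sum_{n\in J}a_nKe_n,\quad a_n:=\rho^{-n}\sqrt{K/\ell}.
\]

Regard $T_K$ as a martingale with one increment for each individual of $Y$. Uniformly in
$n\in J$ we have $\oY_{n-1}=o_\P(1)$. Also $\var V(x)=\kappa x+o(x)$, and
$U_n=K(\oY_n-\Psi(\oY_n))-K\delta_n$. By \eqref{condvar}, the predictable quadratic
variation of $T_K$ is
\[
  \frac1\ell\sum_{n\in J}\rho^{-2n}\Bigl\{(\kappa+o_\P(1))Z_{n-1}^2
    +\sigma_0^2\bigl(\tfrac12|\Psi''(0)|+o_\P(1)\bigr)Y_{n-1}^2
    -\sigma_0^2K^2\delta_{n-1}\Bigr\}.
\]
The terms in $\delta_{n-1}$ are negligible by \eqref{dL1}, because
$\sum_{n\in J}\rho^{-n}\sqrt{K\ell}\to0$. We may replace $Z_{n-1}$ by $Y_{n-1}$, because
$\sum_{n\in J}\rho^{-n}\E U_{n-1}\to0$. Since $|J|/\ell\to1/(2\log\rho)$, the quadratic
variation converges in probability to $s^2W^2$.

For the Lindeberg condition, note that $a_*:=\max_{n\in J}a_n\to0$. The increments coming
from copies of $V$ have conditional absolute third moments with sum at most
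$Ca_*\sum_{n\in J}a_n^2Z_{n-1}^2/K=o_\P(1)$. Those coming from copies of $\xi(0)$
contribute at most
\[
  \E\bigl[(\xi(0)-\rho)^2;\ |\xi(0)-\rho|>\eps/a_*\bigr]\sum_{n\in J}a_n^2U_{n-1}=o_\P(1)
\]
to the Lindeberg sum at level $\eps$. Finally, $W-\rho^{-m}Y_m\to0$ for
$m=\fl{n_1/2}$. The martingale central limit theorem, applied conditionally on $\cF_m$,
therefore gives $(W,T_K)\xrightarrow{d}(W,sW\cN)$, and the theorem follows.
\end{proof}

\end{document}
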